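\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Smaller general position subsets in planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that no line contains more than $s$ points of an $n$-point set $P\subseteq\RR^2$. We improve the known bounds for two subset selection problems in this setting.

The first asks for a subset of $P$ in general position. Balogh, Clemen, Dumitrescu, and Liu constructed sets in which every such subset has size $O(n^{5/6+o(1)}/\sqrt{s})$ if $s\leq n^{1/3}$ and $O(n/s)$ if $s\geq n^{1/3}$. Up to logarithmic factors, we lower these bounds to $(n/s)^{5/6}$ for $3\leq s\leq n^{1/7}$ and to $n^{4/5}s^{-3/5}$ for $n^{1/7}\leq s\leq\sqrt n$. This is a polynomial improvement for $s=n^{\sigma}$ with any fixed $0<\sigma<1/2$. It shows that the threshold beyond which the answer is $\Theta(n/s)$ lies at $s=n^{1/2+o(1)}$.

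The second asks for a monotone subset in general position. We prove that the answer is $\Theta(\sqrt{n/s})$ for $s\geq n^{1/3}(\log n)^{2/3}$, and that it is polynomially smaller for $s\leq n^{1/3-c}$ with any fixed $c>0$.

The main new ingredient is a point configuration built from a Baer subplane and an anisotropic quadratic form. We combine it with the hypergraph container method.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A point set is in \emph{general position} if no three of its points are collinear. We write $\alpha(P)$ for the largest size of a general position subset of a finite set $P$. Determining $\alpha(P)$ for a square grid is the no-three-in-line problem of Dudeney~\cite{Dud17}.

In a \emph{subset selection problem} one replaces the grid by an arbitrary set satisfying some hypothesis, and asks how large a well-behaved subset is guaranteed. Balogh, Clemen, Dumitrescu, and Liu~\cite{BCDL} studied three such problems under the hypothesis that at most $s$ points are collinear. We return to two of them in Sections~\ref{general} and~\ref{monotone}. Throughout, logarithms are natural and implied constants are absolute.

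\subsection{Selecting a general position subset}\label{general}

For integers $n\geq s\geq3$, let $f(n,s)$ be the minimum of $\alpha(P)$ over all sets $P\subseteq\RR^2$ of $n$ points with at most $s$ on a line. This function is non-decreasing in $n$ and non-increasing in $s$. Placing at most $s$ generic points on each of $\lceil n/s\rceil$ lines shows that
\begin{equation}\label{eq:trivial}
f(n,s)\leq2\lceil n/s\rceil .
\end{equation}

The case $s=3$ is a problem of Erd\H{o}s~\cite{Erd86}. F\"uredi~\cite{Fur91} proved that $f(n,3)$ is $\Omega(\sqrt{n\log n})$ and $o(n)$, and Balogh and Solymosi~\cite{BS18} obtained $f(n,3)\leq n^{5/6+o(1)}$. Roche-Newton~\cite{RN26} recently reached the exponent $4/5$ for a dual problem about line arrangements. As he points out, this does not transfer to $f$, because his large families of parallel lines dualize to large sets of collinear points.

For growing $s$, Payne and Wood~\cite{PW13} showed that $f(n,s)=\Omega(\sqrt{n/\log s})$ when $s=O(\sqrt n)$, and that \eqref{eq:trivial} gives the right order when $s=\Omega(\sqrt{n\log n})$. Pham, Le, and Xue~\cite{PLX26} improved the first bound to $\Omega(\sqrt n)$, so \eqref{eq:trivial} also gives the right order when $s=\Theta(\sqrt n)$. To our knowledge, the best upper bounds so far are those of~\cite[Theorem 1]{BCDL}:
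\begin{equation}\label{eq:old}
f(n,s)=
\begin{cases}
O(n^{5/6+o(1)}/\sqrt{s}) & \text{for } 3\leq s\leq n^{1/3},\\
\noalign{\vskip6pt}
O(n/s) & \text{for } n^{1/3}\leq s\leq n.
\end{cases}
\end{equation}
These leave open whether \eqref{eq:trivial} is tight for $n^{1/3}\leq s=o(\sqrt n)$. Our main result improves both cases of \eqref{eq:old}.

\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{eq:new}
f(n,s)=
\begin{cases}
O\big((n/s)^{5/6}\log^3 n\big) & \text{for } 3\leq s\leq n^{1/7},\\
\noalign{\vskip6pt}
O\big(n^{4/5}s^{-3/5}\log^2 n\big) & \text{for } n^{1/7}\leq s\leq\sqrt n.
\end{cases}
\end{equation}
In particular, $f(n,s)=o(n/s)$ whenever $s=o(\sqrt n/\log^5n)$.
\end{theorem}

Ignoring factors $n^{o(1)}$, the gain over \eqref{eq:old} is $s^{1/3}$ for $s\leq n^{1/7}$, it is $n^{1/30}s^{1/10}$ for $n^{1/7}\leq s\leq n^{1/3}$, and it is $(n/s^2)^{1/5}$ for $n^{1/3}\leq s\leq\sqrt n$. For instance, at $s=n^{1/3}$ the exponent of $n$ drops from $2/3$ to $3/5$. For bounded $s$ we do not improve the exponent $5/6$. There we only replace the factor $n^{o(1)}$ by a power of $\log n$.

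\begin{proposition}\label{prop:three}
We have $f(n,3)=O\big(n^{5/6}(\log n)^{3/2}\big)$.
\end{proposition}

Like~\cite{BS18,BCDL,RN26}, we take a random subset of an ambient set and control its general position subsets with hypergraph containers. The richest line of the ambient set limits the sampling probability, while the container argument benefits from having many rich lines through each point. A square grid serves these two demands poorly, since only a bounded number of directions carry lines within a constant factor of the richest one. We construct a set with polynomially many such directions.

\begin{theorem}\label{thm:config}
Let $q\geq19$ be a prime with $q\equiv3\pmod 8$, and let $T\geq q$ be a real number. There is a set $X\subseteq\RR^2$ such that
\begin{enumerate}[(a)]
\item $q^2T^2/81\leq|X|\leq81q^2T^2$;
\item every line contains at most $50T$ points of $X$;
\item in each of $q+1$ distinct directions, $X$ can be covered by $O(q^2T)$ parallel lines.
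\end{enumerate}
\end{theorem}

Lattices from number fields were used to produce many rich lines by Guth and Silier~\cite{GS21} and by Currier~\cite{Cur23}. Their point sets are Cartesian products, and hence have a line containing at least the square root of the number of points. Our set also lies in $\ZZ[\sqrt2]^2$, but its richest line has only $O(\sqrt{|X|}/q)$ points.

\subsection{Selecting a monotone general position subset}\label{monotone}

Call a planar set \emph{increasing} if none of its pairs spans a line of negative slope, \emph{decreasing} if none spans a line of positive slope, and \emph{monotone} if it is increasing or decreasing. Let $g(n,s)$ be the largest size of a monotone general position subset that is guaranteed in every set of $n$ points with at most $s$ on a line.

This function was introduced in~\cite{BCDL}, where its order of growth is posed as a question. It is shown there that $g(n,s)=O(\sqrt{n/s})$, and that $g(n,s)\geq\sqrt{f(n,s)}$ by the Erd\H{o}s--Szekeres theorem~\cite{ES35}. The resulting lower bound is $n^{1/4+o(1)}$ for $s\leq\sqrt n$, and it matches the upper bound for $s=\Omega(\sqrt{n\log n})$. We answer the question in a much longer range of $s$, and show that the answer changes just below that range.

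\begin{theorem}\label{thm:mon}
For $n\geq s\geq3$ we have
\begin{equation}\label{eq:monlow}
g(n,s)=\Omega\Big(\min\big\{(n/\log s)^{1/3},\sqrt{n/s}\big\}\Big).
\end{equation}
Consequently, $g(n,s)=\Theta(\sqrt{n/s})$ for $s\geq n^{1/3}(\log n)^{2/3}$. For smaller $s$,
\begin{equation}\label{eq:monup}
g(n,s)=
\begin{cases}
O\big((n/s)^{5/11}\log^3n\big) & \text{for } 3\leq s\leq n^{1/12},\\
\noalign{\vskip6pt}
O\big(n^{4/9}s^{-1/3}\log^3n\big) & \text{for } n^{1/12}\leq s\leq n^{1/3}.
\end{cases}
\end{equation}
\end{theorem}

The lower bound rests on the positive fraction Erd\H{o}s--Szekeres theorem of Suk and Zeng~\cite{SZ}. The upper bounds are deduced from Theorem~\ref{thm:main}.

Section~\ref{sec:config} contains the proof of Theorem~\ref{thm:config}. Theorem~\ref{thm:main} and Proposition~\ref{prop:three} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:mon} in Section~\ref{sec:monotone}. Section~\ref{sec:consequences} gives an application to a geometric Ramsey problem.

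\section{Selecting a general position subset: the ambient configuration}\label{sec:config}

This section proves Theorem~\ref{thm:config}. The set $X$ will be a ball in a sublattice of $\ZZ[\sqrt2]^2$ whose reduction modulo $q$ is an affine Baer subplane of $\FF_{q^2}^2$. The sublattice is $q$ times denser along the directions of the subplane than along other directions. We position the subplane so that each of these directions is a zero modulo $q$ of a fixed quadratic form with no non-trivial integer zero. The corresponding direction vectors must then be long, and this cancels the extra density.

\subsection{The lattice}

Let $\OO=\ZZ[\sqrt2]\subseteq\RR$, and recall that $\OO$ is a principal ideal domain. For $a=a_1+a_2\sqrt2\in\OO$ put
\[
\bar a=a_1-a_2\sqrt2,\qquad \Nm(a)=a\bar a,\qquad \|a\|=\max\{|a|,|\bar a|\}=|a_1|+\sqrt2\,|a_2| .
\]
For $v=(x,y)\in\OO^2$ put $\bar v=(\bar x,\bar y)$, $|v|=\max\{|x|,|y|\}$, and $\|v\|=\max\{|v|,|\bar v|\}$. We call $\|\cdot\|$ the \emph{size}. It satisfies the triangle inequality, and $\|\lambda v\|\leq\|\lambda\|\,\|v\|$ for $\lambda\in\OO$.

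\begin{lemma}\label{lem:pigeon}
Let $j\in\{1,2\}$ and $r>0$. A subgroup of index $k$ in $\OO^j$ has at least $(r/3)^{2j}/k$ elements of size at most $r$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:pigeon}]
At least $(r/3)^{2j}$ elements of $\OO^j$ have all their $2j$ integer coordinates in $[0,r/3]$, and some coset of the subgroup contains at least a $1/k$ fraction of them. Subtract one of the elements in this coset from each of them. The differences lie in the subgroup and have size at most $(1+\sqrt2)r/3<r$.
\end{proof}

Define the integer-valued form
\[
H(x,y)=\Nm(x)-3\Nm(y),\qquad (x,y)\in\OO^2 .
\]
This is the norm form of the quaternion algebra $(2,3)_{\mathbb{Q}}$, and the next lemma is the classical fact that it is anisotropic.

\begin{lemma}\label{lem:aniso}
Every non-zero $v\in\OO^2$ satisfies $1\leq|H(v)|\leq4|v|\,|\bar v|$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:aniso}]
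The upper bound is immediate. Since $\Nm(a)\equiv a_1^2+a_2^2\pmod3$, the integer $\Nm(a)$ is divisible by $3$ only if $a\in3\OO$. Hence the exponent of $3$ in $\Nm(a)$ is even for every $a\neq0$. Therefore $\Nm(x)=3\Nm(y)$ forces $x=y=0$.
\end{proof}

Now fix a prime $q\geq19$ with $q\equiv3\pmod8$. As $2$ is a non-residue modulo $q$, the quotient $\FF=\OO/q\OO$ is a field with $q^2$ elements, and conjugation induces the map $a\mapsto a^q$ on it. In particular,
\begin{equation}\label{eq:Hmod}
q\mid H(x,y)\quad\Longleftrightarrow\quad x^{q+1}=3y^{q+1}\text{ in }\FF .
\end{equation}
The set $Z=\{z\in\FF:\,z^{q+1}=3\}$ has $q+1$ elements. Fix $\gamma\in Z$ and define
\[
\Lambda=\{(x,y)\in\OO^2:\,x=\gamma y^q\text{ in }\FF\}.
\]
This is an additive subgroup of index $q^2$ in $\OO^2$, and it contains $q\OO^2$. By \eqref{eq:Hmod} and the identity $y^{q^2}=y$ in $\FF$, we have $q\mid H(w)$ for all $w\in\Lambda$. Lemma~\ref{lem:aniso} then gives
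\begin{equation}\label{eq:min}
\|w\|\geq\sqrt q/2\qquad\text{for all }w\in\Lambda\setminus\{0\}.
\end{equation}
The group $\Lambda$ consists of $q^2$ cosets of $q\OO^2$, and each coset has at most $(2r/q+1)^4$ elements of size at most $r$. Together with Lemma~\ref{lem:pigeon}, this yields
\begin{equation}\label{eq:count}
\frac{r^4}{81q^2}\leq\big|\{w\in\Lambda:\,\|w\|\leq r\}\big|\leq\frac{81r^4}{q^2}\qquad\text{for }r\geq q .
\end{equation}

The next lemma measures the density of $\Lambda$ along a given direction.

\begin{lemma}\label{lem:index}
Let $v\in\OO^2\setminus q\OO^2$ and $\Gamma_v=\{\lambda\in\OO:\,\lambda v\in\Lambda\}$. The index of $\Gamma_v$ in $\OO$ is $q$ if $q\mid H(v)$, and $q^2$ otherwise.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:index}]
Write $v=(x,y)$. The group $\Gamma_v$ contains $q\OO$, and $\Gamma_v/q\OO$ is the set of solutions $\lambda\in\FF$ of
\begin{equation}\label{eq:lambda}
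\lambda x=\gamma\lambda^qy^q .
\end{equation}
If there is a non-zero solution, then raising \eqref{eq:lambda} to the power $q+1$ gives $x^{q+1}=3y^{q+1}$, that is, $q\mid H(v)$. So the index is $q^2$ when $q\nmid H(v)$.

Suppose that $q\mid H(v)$. By \eqref{eq:Hmod} and $v\notin q\OO^2$, both $x$ and $y$ are non-zero in $\FF$. For $\lambda\neq0$, equation \eqref{eq:lambda} reads $\lambda^{q-1}=x/(\gamma y^q)$, and the right-hand side is a $(q+1)$-st root of unity. Since $\FF^{\times}$ is cyclic of order $(q-1)(q+1)$, there are exactly $q-1$ non-zero solutions. Thus $|\Gamma_v/q\OO|=q$, and the index is $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:config}}

Let $R=q\sqrt T$ and
\[
X=\{w\in\Lambda:\,\|w\|\leq R\}.
\]
We regard $X$ as a subset of $\RR^2$ through the inclusion $\OO\subseteq\RR$. Part (a) is \eqref{eq:count} with $r=R$.

\medskip
\emph{Part (b).} Let $\ell$ be a line containing at least two points of $X$, and fix $u\in X\cap\ell$. Dividing a difference of two points of $X\cap\ell$ by the greatest common divisor of its coordinates, we find a direction vector $v=(x,y)\in\OO^2$ of $\ell$ with $\xi x+\eta y=1$ for some $\xi,\eta\in\OO$. In particular, $v\notin q\OO^2$.

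Every point of $X\cap\ell$ has the form $u+\lambda v$ with $\lambda\in\RR$, $\lambda v\in\Lambda$, and $\|\lambda v\|\leq2R$. Then $\lambda=\xi(\lambda x)+\eta(\lambda y)\in\OO$, so $\lambda\in\Gamma_v$. It follows that $|X\cap\ell|\leq m$, where $m$ is the number of points of the planar lattice $L=\{(\lambda,\bar\lambda):\,\lambda\in\Gamma_v\}$ in the rectangle
\[
B=\left[-\frac{2R}{|v|},\frac{2R}{|v|}\right]\times\left[-\frac{2R}{|\bar v|},\frac{2R}{|\bar v|}\right].
\]
The determinant of $L$ is $2\sqrt2\,k$, where $k$ is the index of $\Gamma_v$ in $\OO$. By Lemmas~\ref{lem:aniso} and~\ref{lem:index}, either $k=q^2$ and $|v|\,|\bar v|\geq1/4$, or $k=q$ and $|v|\,|\bar v|\geq q/4$. In both cases
\begin{equation}\label{eq:key}
k\,|v|\,|\bar v|\geq q^2/4 .
\end{equation}

Suppose first that $L\cap B$ is not contained in a line. Triangulate its convex hull using all $m$ points as vertices. There are at least $m-2$ triangles, each of area at least $\sqrt2\,k$. By \eqref{eq:key},
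\[
m\leq2+\frac{16R^2}{\sqrt2\,k\,|v|\,|\bar v|}\leq2+\frac{46R^2}{q^2}\leq50T .
\]
Suppose next that $L\cap B$ is contained in a line. This line passes through the origin, so the corresponding $\lambda$ are integer multiples of a single non-zero $\lambda_0\in\Gamma_v$. By \eqref{eq:min} we have $\|\lambda_0v\|\geq\sqrt q/2$, so $\|j\lambda_0v\|\leq2R$ requires $|j|\leq4R/\sqrt q$. Using $q\leq T$, we get
\[
m\leq1+8R/\sqrt q=1+8\sqrt{qT}\leq9T .
\]

\medskip
\emph{Part (c).} For $z\in Z$, the pairs $(x,y)\in\OO^2$ with $x=zy$ in $\FF$ form a subgroup of index $q^2$. Since $(4/3)^4>1$, Lemma~\ref{lem:pigeon} provides a non-zero vector $v_z=(x_z,y_z)$ in this subgroup with $\|v_z\|\leq4\sqrt q$. As $4\sqrt q<q$, we have $v_z\notin q\OO^2$, and hence $y_z\neq0$ in $\FF$. For distinct $z,z'\in Z$,
\[
x_zy_{z'}-x_{z'}y_z=(z-z')y_zy_{z'}\neq0\quad\text{in }\FF .
\]
So this determinant is a non-zero real number, and the $q+1$ vectors $v_z$ are pairwise non-parallel in $\RR^2$.

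Fix $z\in Z$. By \eqref{eq:Hmod} we have $q\mid H(v_z)$, so $\Gamma_{v_z}$ has index $q$ in $\OO$ by Lemma~\ref{lem:index}. By Lemma~\ref{lem:pigeon}, the number of $\lambda\in\Gamma_{v_z}$ with $\|\lambda\|\leq R/(4\sqrt q)$ is at least
\[
\frac1q\left(\frac{R}{12\sqrt q}\right)^2=\frac{T}{144}.
\]
For each such $\lambda$ and each $u\in X$, the point $u+\lambda v_z$ lies in $X'=\{w\in\Lambda:\,\|w\|\leq2R\}$. Thus every line with direction $v_z$ that meets $X$ contains at least $T/144$ points of $X'$. These lines are pairwise disjoint, and $|X'|=O(q^2T^2)$ by \eqref{eq:count}. Hence there are $O(q^2T)$ of them.
\qed

\section{Selecting a general position subset: upper bounds}\label{sec:upper}

We use the container theorem of Balogh, Morris, and Samotij~\cite{BMS15} and Saxton and Thomason~\cite{ST15}, in the following special case ($3$-uniform hypergraphs and $\varepsilon=1/4$). Here $\Delta_2(\HH)$ is the largest number of edges containing a given pair of vertices.

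\begin{lemma}[{Saxton--Thomason~\cite[Corollary 3.6]{ST15}}]\label{lem:ST}
There is an absolute constant $0<c_0<1/2$ with the following property. Let $\HH$ be a $3$-uniform hypergraph with vertex set $S$ and average degree $d>0$. Suppose that
\[
0<\tau\leq c_0\qquad\text{and}\qquad\frac{\Delta_2(\HH)}{d\tau}+\frac{1}{d\tau^2}\leq c_0 .
\]
Then there is a family $\mathcal C$ of subsets of $S$ such that
\begin{enumerate}
\item each independent set of $\HH$ is contained in a member of $\mathcal C$;
\item each member of $\mathcal C$ spans at most $e(\HH)/4$ edges;
\item $\log|\mathcal C|\leq c_0^{-1}|S|\tau\log(1/\tau)$.
\end{enumerate}
\end{lemma}

For a finite set $X$ and $0<p\leq1$, let $X_p$ denote the random subset in which each point is present independently with probability $p$. The next lemma puts the argument of Balogh and Solymosi~\cite{BS18} in a form that applies to any ambient set. To balance the degrees we cut each line into disjoint blocks, adapting the matchings of triples used in~\cite{BCDL}.

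\begin{lemma}\label{lem:sample}
Let $X$ be a set of $N\geq2$ points in a Euclidean space. Suppose that in each of $D\geq1$ distinct directions, $X$ can be covered by at most $M$ parallel lines. Then for every $0<p\leq1$, with probability at least $9/10$,
\[
\alpha(X_p)=O\left(pM+\frac{M\log^2N}{\sqrt D}+1\right).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Put $A=16/c_0$ and $b_0=\lceil A/c_0\rceil$.

\begin{claim}\label{cl:step}
Let $S\subseteq X$ with $|S|\geq4b_0M$. There is a family of $\exp\big(O(M\log N/\sqrt D)\big)$ subsets of $S$, each of size at most $\frac{13}{16}|S|$, such that every general position subset of $S$ lies in one of them.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:step}]
Let $b=\lfloor|S|/(4M)\rfloor$, so that $b\geq b_0\geq4$ and $|S|\leq8Mb$. On each covering line $\ell$ in each of the $D$ directions, choose disjoint $b$-element subsets of $S\cap\ell$, called \emph{blocks}, that leave fewer than $b$ points of $S\cap\ell$ unused. In each direction at most $bM\leq|S|/4$ points are unused. Let $\HH$ be the hypergraph on $S$ whose edges are the triples contained in a block. General position subsets of $S$ are independent in $\HH$.

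A point lies in at most $D$ blocks, and a pair of points lies in at most one. So $\Delta_2(\HH)\leq b$, all degrees are at most $\Delta:=D\binom{b-1}{2}$, and the average degree satisfies
\[
d\geq\tfrac34\Delta\geq Db^2/8 .
\]
Set $\tau=A/(b\sqrt D)$. Then $\tau\leq c_0$ and
\[
\frac{\Delta_2(\HH)}{d\tau}+\frac1{d\tau^2}\leq\frac{8}{A\sqrt D}+\frac{8}{A^2}\leq c_0 ,
\]
so Lemma~\ref{lem:ST} yields a family $\mathcal C$. Since $|S|>M$, each of the $D$ directions is spanned by two points of $S$. Hence $D\leq N^2$ and $1/\tau\leq N^2$. Moreover $|S|\tau\leq8AM/\sqrt D$, and therefore $\log|\mathcal C|=O(M\log N/\sqrt D)$.

Finally, for $C\in\mathcal C$, at least three quarters of the edges meet $S\setminus C$. Thus
\[
\Delta\,|S\setminus C|\geq\tfrac34e(\HH)=\tfrac14d|S|\geq\tfrac3{16}\Delta\,|S| ,
\]
which gives $|C|\leq\frac{13}{16}|S|$.
\end{proof}

Start with the family $\{X\}$. In each round, replace every member of size at least $4b_0M$ by the family given by Claim~\ref{cl:step}. After $O(\log N)$ rounds we reach a family $\mathcal F$ of sets of size less than $4b_0M$, with
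\[
\log|\mathcal F|=O(M\log^2N/\sqrt D),
\]
such that every general position subset of $X$ lies in a member of $\mathcal F$. Let
\[
a=\big\lceil4e^2b_0Mp+\log|\mathcal F|+3\big\rceil .
\]
By the union bound,
\[
\mathbb P\big(\alpha(X_p)\geq a\big)\leq\sum_{C\in\mathcal F}\binom{|C|}{a}p^a\leq|\mathcal F|\left(\frac{4eb_0Mp}{a}\right)^a\leq|\mathcal F|\,e^{-a}\leq e^{-3}<\frac1{10}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:three}}

Here the ambient set is the grid $X=[m]^3$ of~\cite{BS18}, with $m$ large. There are $O(j^2)$ primitive integer vectors of maximum norm $j$. A line through a grid point in the direction of such a vector contains at most $m/j$ further grid points. Hence the number of collinear quadruples in $X$ is
\[
O\Big(m^3\sum_{j\leq m}j^2(m/j)^3\Big)=O(m^6\log m).
\]
Let $p=c\,m^{-1}(\log m)^{-1/3}$, where the constant $c>0$ is so small that $X_p$ has at most $pm^3/100$ collinear quadruples in expectation. By the inequalities of Markov and Chebyshev, with probability at least $9/10$ the set $X_p$ has at least $pm^3/2$ points and at most $pm^3/4$ collinear quadruples.

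Let $h=\lceil m^{2/3}(\log m)^{14/9}\rceil$. The set $[h]^3$ contains at least $h^3\big(1-\sum_{j\geq2}j^{-3}\big)\geq h^3/2$ primitive vectors, and they are pairwise non-parallel. Let $v$ be one of them. Every line with direction $v$ that meets $X$ contains a point $u\in X$ with $u-v\notin X$, and such a point has a coordinate that is at most $h$. So $3hm^2$ lines with direction $v$ cover $X$. By Lemma~\ref{lem:sample}, with probability at least $9/10$,
\[
\alpha(X_p)=O\big(phm^2+m^2h^{-1/2}\log^2m\big)=O\big(m^{5/3}(\log m)^{11/9}\big).
\]

Fix an outcome with all these properties, and delete a point from each collinear quadruple. Then apply a generic linear projection to $\RR^2$, which is injective on $X$ and creates no new collinear triple. The result is a planar set of at least $pm^3/4$ points with no four on a line. We can choose $m=\Theta\big(\sqrt n(\log n)^{1/6}\big)$ so that $pm^3/4\geq n$, and then $m^{5/3}(\log m)^{11/9}=O\big(n^{5/6}(\log n)^{3/2}\big)$.
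\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $n$ is large. If $s<5\log n$, then Proposition~\ref{prop:three} gives
\[
f(n,s)\leq f(n,3)=O\big((n/s)^{5/6}(\log n)^{7/3}\big),
\]
as required. From now on let $5\log n\leq s\leq\sqrt n$, and put
\[
Q=\min\big\{(n/s)^{1/3},\,(n/s^2)^{2/5}\big\}.
\]
The first term attains the minimum exactly when $s\leq n^{1/7}$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
f(n,s)=O\left(\frac ns\cdot\frac{\log^2n}{\sqrt Q}\right)=O\Big(\max\big\{(n/s)^{5/6},\,n^{4/5}s^{-3/5}\big\}\log^2n\Big).
\end{equation}

If $Q$ is bounded by an absolute constant, then \eqref{eq:goal} follows from \eqref{eq:trivial}. Otherwise, by the prime number theorem for arithmetic progressions, there is a prime $q\geq19$ with $q\equiv3\pmod8$ and $Q/2\leq q\leq Q$. Set
\[
T=\frac{10^5n}{sq^2}\qquad\text{and}\qquad p=\frac{s}{400T}.
\]
From $q^3\leq n/s$ we get $T\geq q$. From $q^{5/2}\leq n/s^2$ we get $p\leq s^2q^2/n\leq q^{-1/2}$. Let $X$ be the set given by Theorem~\ref{thm:config}. Since $s$ is large, part (a) gives $|X|\leq n^2$. We check three properties of $X_p$.

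First, by part (a),
\[
\mathbb E|X_p|\geq\frac{pq^2T^2}{81}=\frac{10^5n}{32400}\geq3n .
\]
By Chebyshev's inequality, $|X_p|\geq n$ with probability $1-o(1)$.

Second, by part (b), a given line contains at least $s$ points of $X_p$ with probability at most
\[
\left(\frac{50eTp}{s}\right)^s=\left(\frac e8\right)^s\leq e^{-s}\leq n^{-5}.
\]
At most $n^4$ lines contain two or more points of $X$. So with probability $1-o(1)$, no line contains $s$ points of $X_p$.

Third, by part (c), Lemma~\ref{lem:sample} applies with $D=q+1$ and $M=O(q^2T)=O(n/s)$. Since $p\leq q^{-1/2}$, with probability at least $9/10$ we have
\[
\alpha(X_p)=O\left(\frac ns\cdot\frac{\log^2n}{\sqrt q}\right).
\]

Some outcome has all three properties, and any $n$ of its points establish \eqref{eq:goal}.
\qed

\medskip
The change of behavior at $s=n^{1/7}$ comes from the hypothesis $T\geq q$ in Theorem~\ref{thm:config}. This hypothesis is needed for our set $X$. Indeed, by Lemma~\ref{lem:pigeon} the lattice $\Lambda$ has a non-zero vector of size at most $4\sqrt q$, and its integer multiples give $\Omega(\sqrt{qT})$ collinear points of $X$.

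\section{Selecting a monotone general position subset}\label{sec:monotone}

The proof of Theorem~\ref{thm:mon} uses two known results.

\begin{lemma}[Suk--Zeng~\cite{SZ}]\label{lem:SZ}
There is an absolute constant $c_1>0$ such that the following holds for positive integers $k$ and $n>(k-1)^2$. Every sequence of $n$ distinct real numbers has disjoint subsequences $A_1,\dots,A_k$, appearing one after another and each of length at least $c_1n/k^2$, such that the sequences $(a_1,\dots,a_k)$ with $a_i\in A_i$ are all increasing or all decreasing.
\end{lemma}

\begin{lemma}[{Payne--Wood~\cite[Lemma 2.1]{PW13}}]\label{lem:PW}
A set of $m$ points in $\RR^2$ with at most $s$ on a line spans $O(m^2\log s+ms^2)$ collinear triples.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:mon}}

\emph{Lower bound.} Let $P$ be a set of $n$ points with at most $s$ on a line, and let
\[
k=\Big\lfloor c\min\big\{(n/\log s)^{1/3},\sqrt{n/s}\big\}\Big\rfloor
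\]
for a small absolute constant $c>0$. We may assume that $k\geq1$, as otherwise a single point suffices.

Perturb $P$ so that its points have distinct $x$-coordinates and distinct $y$-coordinates, preserving all strict inequalities between coordinates. A subset that is monotone after the perturbation is also monotone before it. Apply Lemma~\ref{lem:SZ} to the perturbed $y$-coordinates, listed from left to right, and return to the original points. We obtain disjoint sets $P_1,\dots,P_k\subseteq P$, each of size $b=\lceil c_1n/k^2\rceil$, such that every choice of one point from each $P_i$ is monotone.

Make these choices uniformly and independently. A given triple of points is chosen with probability at most $b^{-3}$. By Lemma~\ref{lem:PW} with $m=kb$, the expected number of collinear triples among the chosen points is
\[
O\left(\frac{k^2b^2\log s+kbs^2}{b^3}\right)=k\cdot O\left(\frac{k^3\log s}{n}+\frac{k^4s^2}{n^2}\right),
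\]
which is at most $k/2$ if $c$ is small enough. Take an outcome with at most $k/2$ collinear triples and delete a point from each. At least $k/2$ points remain, and they are monotone and in general position. This proves \eqref{eq:monlow}.

For $s\geq n^{1/3}(\log n)^{2/3}$ the minimum in \eqref{eq:monlow} is $\sqrt{n/s}$, which matches the bound $g(n,s)=O(\sqrt{n/s})$ of~\cite{BCDL}.

\medskip
\emph{Upper bounds.} We first show that for all integers $a\geq1$ and $b\geq s$,
\begin{equation}\label{eq:product}
g(ab,s)\leq\max\{a,f(b,s)\}.
\end{equation}
Take a set $P_0$ of $b$ points with at most $s$ on a line and $\alpha(P_0)=f(b,s)$. Rotate it so that its $x$-coordinates are distinct, and apply the map $(x,y)\mapsto(x,-x+\varepsilon y)$ with a small $\varepsilon>0$. Now every pair of its points spans a line of negative slope. For $i\in[a]$, place a scaled copy of this set in the open square $(i,i+1)^2$. Translate the copies slightly and generically, so that no line meets three of them. Let $P$ be the union of the copies.

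Points in different copies span a line of positive slope. Hence a line through two points of one copy misses the other copies, and every other line contains at most two points of $P$. So $P$ has at most $s$ points on a line. An increasing subset of $P$ has at most one point in each copy, while a decreasing subset lies within a single copy. This proves \eqref{eq:product}.

Theorem~\ref{thm:main} implies that
\begin{equation}\label{eq:max}
f(b,s)=O\Big(\max\big\{(b/s)^{5/6},\,b^{4/5}s^{-3/5}\big\}\log^3b\Big)\qquad\text{for }3\leq s\leq\sqrt b .
\end{equation}
If $s\leq n^{1/12}$, take $b=\lceil n^{6/11}s^{5/11}\rceil$. Then $s\leq b^{1/7}$, and both $n/b$ and the maximum in \eqref{eq:max} are $O((n/s)^{5/11})$. If $n^{1/12}\leq s\leq n^{1/3}$, take $b=\lceil n^{5/9}s^{1/3}\rceil$. Then $s\leq\sqrt b$ and $b=O(s^7)$, and both $n/b$ and the maximum in \eqref{eq:max} are $O(n^{4/9}s^{-1/3})$. Since $g$ is non-decreasing in its first argument, \eqref{eq:product} with $a=\lceil n/b\rceil$ gives \eqref{eq:monup}.
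\qed

\section{Further consequences}\label{sec:consequences}

For $3\leq s\leq k$, let $r(s,k)$ be the least $n$ such that every set of $n$ points in the plane has more than $s$ points on a line or $k$ points in general position. The diagonal case is a Ramsey problem of Gowers~\cite{Gow11}. Placing $s$ generic points on each of $\lfloor(k-1)/2\rfloor$ lines shows that $r(s,k)>sk/4$. Pham, Le, and Xue~\cite{PLX26} proved that this is the right order when $s=k$. Theorem~\ref{thm:main} shows that it is not the right order once $s$ is smaller than $k$ by a sufficiently large power of $\log k$.

\begin{corollary}\label{cor:ramsey}
For $3\leq s\leq k$ we have
\[
r(s,k)=\Omega\left(\frac{\min\{sk^{6/5},\,s^{3/4}k^{5/4}\}}{\log^4k}\right).
\]
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{cor:ramsey}]
Let $n=\lfloor c\min\{sk^{6/5},s^{3/4}k^{5/4}\}/\log^4k\rfloor$ for a small absolute constant $c>0$, and note that $n\leq k^2$. If $n<s^2$, then $r(s,k)>sk/4\geq(n+1)/4$. Otherwise \eqref{eq:max} applies with $b=n$ and gives $f(n,s)=O(c^{4/5}k)$. This is less than $k$ when $c$ is small enough, so $r(s,k)>n$.
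\end{proof}

\end{document}
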